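\documentclass[aip,graphicx]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{From unweighted back to weighted graphs: the critical connectivity and the complexity of synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canale bounded the critical connectivity of the homogeneous Kuramoto model from below by turning weighted graphs into unweighted ones. We prove that this method loses nothing: the critical connectivity equals the supremum of the densities of the weighted graphs with a linearly stable equilibrium other than consensus. In particular the dynamical and the static thresholds coincide, which answers a question of O'Keeffe. We also prove that deciding whether a graph synchronizes is coNP-hard, a question left open by Canale, even for graphs of strong density at least $\mu$, for any fixed $\mu<2/3$. The known numerical bounds on the critical connectivity are not improved.
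\end{abstract}

\maketitle

\begin{quotation}
Identical oscillators on a dense enough network synchronize from almost every initial condition. The density at which this begins, the critical connectivity, lies between $0.6929$ and $0.717$. Every known lower bound comes from a linearly stable pattern. However, a pattern on which linear analysis is silent can also trap a set of positive measure, so it was conceivable that such patterns spoil synchronization at higher densities. We show that they do not. With one exception, a degenerate pattern becomes linearly stable after an arbitrarily small loss of density. The exception, in which the phases sit at the corners of a square, never traps a set of positive measure. The same square patterns can encode a hard combinatorial problem, and this makes synchronization hard to decide up to density $2/3$, close to the point where the question becomes trivial.
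\end{quotation}

\section{Introduction}

Taylor\cite{Taylor12} proved in 2012 that the homogeneous Kuramoto model on a graph with $n$ vertices and minimum degree at least $0.9395(n-1)$ has no stable equilibrium other than consensus. Ling, Xu and Bandeira\cite{Ling} lowered the constant to $0.7929$, Lu and Steinerberger\cite{Lu} to $0.7889$, and Kassabov, Strogatz and Townsend\cite{KST} to $3/4$. In 2026 Lepsveridze and Zhang\cite{LZ} went strictly below $3/4$, and O'Keeffe\cite{OKup,OKdyn} reached $0.717$ with a computer-assisted proof.

In the other direction, circulant graphs\cite{CM,TSS,Yoneda} gave lower bounds up to $0.6838$. Canale\cite{Canale} obtained $11/16$ by associating simple graphs with a weighted graph on eight vertices. O'Keeffe\cite{OKlow} then used seven clusters to reach $\mu_0=0.6929077\ldots$, and he conjectures that this value is optimal.

These works concern two thresholds. The \emph{dynamical} one, used by Canale, asks that almost every orbit tend to a consensus. The \emph{static} one asks that the energy have no other local minimum. They could differ, since a degenerate saddle may attract an open set, as the origin does for $\dot x=-x^2$. O'Keeffe\cite{OKdyn} showed that the four-cluster saddles attract a null set at densities above $0.7$, and left open whether the thresholds are equal. Theorem~\ref{th:main} shows that they are, and turns the inequality behind the bounds $11/16$ and $\mu_0$ into an equality.

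Regarding complexity, Taylor\cite{Taylor15} showed that finding a stable equilibrium other than consensus is NP-hard for weighted graphs. Canale\cite{Canale} gave the corresponding statement for simple graphs and left open the complexity of deciding whether a graph synchronizes. Theorem~\ref{th:hard} shows that both problems are hard at every density below $2/3$. Its proof does not use the earlier reductions.

We have neither proved nor refuted O'Keeffe's conjecture, and the interval $[\mu_0,0.717]$ remains as it was.

\section{Preliminaries}

\subsection{Graph theory}

The \emph{strong density} of a simple graph $G$ with $n\ge2$ vertices and minimum degree $\delta G$ is $\mu(G)=\delta G/(n-1)$. If $\mu(G)\ge1/2$, then $G$ is connected.

A \emph{weighted graph} assigns a real weight $w_{uv}=w_{vu}\ge0$ to each pair of distinct vertices. Its edges are the pairs of positive weight, and simple graphs are those with weights in $\{0,1\}$. When all weights are at most $1$, we define the \emph{density}
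\[
\hat\mu(w)=\frac1n\Big(1+\min_u\sum_{v\ne u}w_{uv}\Big).
\]
For a simple graph, $\hat\mu\ge\mu$. We write $\one_X$ for the indicator of a set or vertex $X$, and $\one$ for the constant function $1$.

\subsection{Homogeneous Kuramoto model}

The model on a weighted graph is
\[
\dot\theta_u=\sum_v w_{uv}\sin(\theta_v-\theta_u).
\]
It is the gradient flow of $U=\sum_{uv}w_{uv}(1-\cos(\theta_u-\theta_v))$, where $\sum_{uv}$ runs over unordered pairs. The Hessian of $U$ is the quadratic form
\[
Q(f)=\sum_{uv}w_{uv}\cos(\theta_u-\theta_v)(f_u-f_v)^2 .
\]
An equilibrium is \emph{semistable} if $Q\ge0$, and \emph{linearly stable} if $Q(f)>0$ for every nonconstant $f$. It is a \emph{consensus} if all phases are equal, and a \emph{square} if all phase differences are multiples of $\pi/2$. A graph \emph{synchronizes} if almost every orbit tends to a consensus. The \emph{critical connectivity} $\mu_c$ is the supremum of the strong densities of the simple graphs that do not synchronize.

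Put $z_u=e^{i\theta_u}$ and $F_u=\sum_vw_{uv}z_v$. At a semistable equilibrium,
\begin{equation}\label{field}
\bar z_uF_u=Q(\one_u)\ge0,
\end{equation}
so $z_u$ has the direction of $F_u$ whenever $F_u\neq0$.

We use four known facts about the gradient flow of an analytic function on a torus.
\begin{enumerate}
\item[(F1)] Every orbit converges to an equilibrium.\cite{Loj}
\item[(F2)] The orbits whose limit is not semistable form a null set. This follows from the center-stable manifold theorem;\cite{Shub} see also Appendix A of Ref.~\onlinecite{OKdyn}.
\item[(F3)] Local minima are Lyapunov stable.\cite{AK} Hence a graph with a local minimum of $U$ other than consensus does not synchronize.
\item[(F4)] If a nonconstant orbit converges to $\theta^*$, then $(\theta(t)-\theta^*)/|\theta(t)-\theta^*|$ has a limit. This is Thom's gradient conjecture, proved by Kurdyka, Mostowski and Parusi\'nski.\cite{KMP}
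\end{enumerate}

\section{Equilibria of quotients and spinnings}

This section recalls, in the form we need, two known ways of moving an equilibrium between graphs.

\begin{lemma}\label{quot}
Let the vertices be divided into classes. Suppose that $w_{uv}=1$ inside each class, and that $w_{uv}=p_{XY}$ whenever $u$ and $v$ lie in different classes $X$ and $Y$. Give the quotient graph the weights $|X||Y|p_{XY}$. A point that is constant on classes is a semistable (linearly stable) equilibrium iff its image in the quotient is.
\end{lemma}
\begin{proof}
The equilibrium equation at $u\in X$ is that of $X$ divided by $|X|$. The functions constant on classes and the functions with sum zero on each class are complementary invariant subspaces of the Hessian. On the first, $Q$ is the form $\bar Q$ of the quotient. On the second it equals
\[
\sum_X\big(|X|+\bar Q(\one_X)/|X|\big)\sum_{u\in X}f_u^2,
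\]
which is positive definite if $\bar Q\ge0$.
\end{proof}

The next construction is Canale's $k$-spinning,\cite{Canale} with intervals replaced by random sets as in O'Keeffe's blow-up lemma.\cite{OKlow}

\begin{proposition}\label{spin}
Let $w$ have weights in $[0,1]$ and a linearly stable equilibrium that is not a consensus. Then there are simple graphs with such an equilibrium whose strong densities tend to $\hat\mu(w)$.
\end{proposition}
\begin{proof}
For each pair $uv$, put each element of $\Z_k$ in a set $A_{uv}=-A_{vu}$ independently with probability $w_{uv}$. By Hoeffding's inequality, for large $k$ there is an outcome such that
\[
\Big|\sum_{a\in\Z_k}(\one_{A_{uv}}(a)-w_{uv})\chi(a)\Big|\le k^{2/3}
\]
for all pairs and all characters $\chi$ of $\Z_k$. Then $w'_{uv}=|A_{uv}|/k$ tends to $w_{uv}$. By the implicit function theorem, $w'$ has a linearly stable equilibrium $\theta'$ close to the given one. Call its form $Q'$.

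Replace each vertex $u$ by a clique $\{u\}\times\Z_k$, and join $(u,a)$ to $(v,b)$ when $b-a\in A_{uv}$. The lift of $\theta'$ is an equilibrium, and its Hessian commutes with the rotation of $\Z_k$. On functions constant on the cliques, the Hessian form is $k^2Q'$. On functions with sum zero on each clique, the Hessian is a diagonal operator with entries $k(1+Q'(\one_u))\ge k$ plus an operator of norm at most $nk^{2/3}$. So the lift is linearly stable for large $k$. The graph has order $nk$ and degrees $k-1+k\sum_vw'_{uv}$.
\end{proof}

\section{Degenerate equilibria}

We now study semistable equilibria that need not be linearly stable. No assumption on the density is made in this section.

\begin{proposition}\label{perturb}
Let $\theta$ be a semistable equilibrium of a connected weighted graph $w$. Suppose that its phases are pairwise distinct and that it is not a square. Then arbitrarily close to $(w,\theta)$ there is a pair $(w',\theta')$ such that $\theta'$ is a linearly stable equilibrium of the weighted graph $w'$.
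\end{proposition}
\begin{proof}
We first change the weights and then move the phases.

\emph{Changing the weights.} The nonnegative weights for which $\theta$ is a semistable equilibrium form a convex cone $C$. Its relative interior is dense in it, so we may assume that $w$ lies there. Let $K$ be the kernel of $Q$. For each $w'\in C$ we have $w-tw'\in C$ for small $t>0$, so the form of $w'$ vanishes on $K$. Therefore, if a change of weights keeps them nonnegative, keeps $\theta$ an equilibrium and adds a positive semidefinite form to $Q$, the added form vanishes on $K$. We apply this to two changes.

Lowering the weight of an edge $uv$ with antipodal ends adds a positive multiple of $(f_u-f_v)^2$. Hence $f_u=f_v$ for all $f\in K$.

Next let $uv$ be any other edge, and let the phase of $x$ lie inside its shorter arc. It divides that arc into angles $\alpha$ and $\beta$, with $\alpha+\beta<\pi$. For small $t>0$, add $t/\sin\alpha$ to $w_{ux}$, add $t/\sin\beta$ to $w_{xv}$, and subtract $t/\sin(\alpha+\beta)$ from $w_{uv}$. This preserves the equilibrium. With $p=f_x-f_u$ and $q=f_v-f_x$, it adds to $Q$ the form
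\begin{multline*}
t\big[p^2\cot\alpha+q^2\cot\beta-(p+q)^2\cot(\alpha+\beta)\big]\\
=\frac{t}{\sin(\alpha+\beta)}\Big[\frac{\sin\beta}{\sin\alpha}\,p^2+\frac{\sin\alpha}{\sin\beta}\,q^2-2pq\cos(\alpha+\beta)\Big],
\end{multline*}
which is positive definite in $(p,q)$. Hence $f_u=f_x=f_v$ for all $f\in K$.

\emph{The kernel.} Number the vertices cyclically by phase. Let $\gamma_j$ be the gap from $j$ to $j+1$, and put $d_jf=f_{j+1}-f_j$. Call gap $j$ \emph{soft} if $d_jf\ne0$ for some $f\in K$. By the above, a function in $K$ can change only along an edge $\{j,j+1\}$ whose shorter arc is a soft gap. Moreover, no other non-antipodal edge has a shorter arc covering a soft gap.

Sum $w_{uv}|\sin(\theta_u-\theta_v)|$ over the non-antipodal edges whose shorter arc covers gap $j$. The equilibrium equation at vertex $j$ says that this sum is the same for gaps $j-1$ and $j$, so it is a constant $J$. Some edge is not antipodal, since the graph is connected and $\theta$ is not a square. Thus $J>0$, every gap is smaller than $\pi$, and there are at least three gaps. For a soft gap, $w_{j,j+1}\sin\gamma_j=J$.

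For $f\in K$ and any $g$, the bilinear form of $Q$ gives
\[
0=Q(f,g)=J\sum_j\cot\gamma_j\;d_jf\;d_jg .
\]
Since $(d_jg)_j$ is an arbitrary vector with sum zero,
\begin{equation}\label{flux}
\cot\gamma_j\;d_jf=\Phi(f)\quad\text{does not depend on }j.
\end{equation}

\emph{Moving the phases.} Given numbers $\eta_j$ with sum zero, let $\theta^t$ have gaps $\gamma_j^t=\gamma_j+t\eta_j$. The non-antipodal edges form a connected spanning subgraph, because a set $X$ joined to its complement only by antipodal edges would have $Q(\one_X)<0$. Choose a spanning tree of this subgraph. The forces exerted by the remaining edges sum to zero over the vertices, so a unique flow on the tree cancels them. By changing only the weights of the tree, we therefore obtain $w^t$, smooth in small $t$ and with $w^0=w$, for which $\theta^t$ is an equilibrium.

For a soft gap put $J_j^t=w^t_{j,j+1}\sin\gamma_j^t$. Let $f\in K$. Multiplying the equilibrium equations by $f$ and summing gives $\sum J_j^t\,d_jf=0$. Also $Q^t(f)=\sum J_j^t\cot\gamma_j^t\,(d_jf)^2$. Both sums run over the soft gaps. By \eqref{flux}, the derivatives of the $J_j^t$ contribute $\Phi(f)\sum\dot J_j\,d_jf=0$ to the derivative of $Q^t(f)$, and so
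\begin{equation}\label{der}
\frac{d}{dt}Q^t(f)\Big|_{t=0}=-J\sum_j\eta_j\frac{(d_jf)^2}{\sin^2\gamma_j}.
\end{equation}
It suffices to make this positive for every nonconstant $f\in K$. Indeed, $Q\ge0$ then implies that $\theta^t$ is linearly stable for small $t>0$.

If some gap is not soft, take $\eta_j=-1$ on all soft gaps and compensate on that one.

Suppose that all gaps are soft. If $\Phi$ vanished on $K$, all gaps would equal $\pi/2$ and $\theta$ would be a square. So by \eqref{flux} no gap equals $\pi/2$, we have $d_jf=\Phi(f)\tan\gamma_j$, and $\sum_j\tan\gamma_j=0$. Every edge is now antipodal or joins consecutive vertices. Two gaps cannot both be obtuse, since the indicator of the vertices between them would make $Q$ negative. Hence exactly one gap is obtuse. As there are at least three gaps, its $|\tan\gamma_j|$ is strictly the largest. Take $\eta_j=-1$ on this gap, $\eta_j=1$ on one other gap, and $\eta_j=0$ elsewhere. Then \eqref{der} equals $-J\Phi(f)^2\sum_j\eta_j(1+\tan^2\gamma_j)$, which is positive.
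\end{proof}

Squares are a true exception: the four-cycle gives semistable squares at density $3/4$.\cite{TSS,KST} Lepsveridze and Zhang\cite{LZ} showed that a cubic term destabilizes them. O'Keeffe\cite{OKdyn} proved the next statement for $\hat\mu>0.7$, where the kernel is three-dimensional, by reducing to a center manifold. The proof below allows any kernel.

\begin{proposition}\label{square}
In a connected simple graph, the orbits that converge to a square other than a consensus form a null set.
\end{proposition}
\begin{proof}
There are finitely many squares up to rotation. By (F2) it is enough to consider one semistable square $\theta^*$ that is not a consensus. The flow commutes with rotations and preserves the mean phase, so we work with $\xi=\theta-\theta^*$ in $\one^\perp$. Let $L$ be the Hessian at $\theta^*$, and let $K$ be its kernel in $\one^\perp$.

The number $Q(\cos\theta^*)+Q(\sin\theta^*)$ is $-4$ times the number of antipodal edges, so there are none. Hence, modulo constants, $K$ consists of the functions that are constant along the edges whose ends have equal phase. In particular $K\ne0$. Direct each remaining edge as $u\to v$, where $\theta_v^*=\theta_u^*+\pi/2$. By equilibrium, each vertex has equal indegree and outdegree. The Hessian at $\theta^*+\xi$ is $L+B_\xi+O(|\xi|^2)$, where
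\[
B_\xi(f)=\sum_{u\to v}(\xi_u-\xi_v)(f_u-f_v)^2 .
\]

We claim that $B_\omega$ has a negative direction in $K$ for every unit vector $\omega\in K$. The real and imaginary parts of $e^{i\theta^*}(1+it\omega)$ lie in $K$ modulo constants, and their values of $B_\omega$ add up to
\[
\sum_{u\to v}(\omega_u-\omega_v)\big[(1+t\omega_v)^2+(1-t\omega_u)^2\big]
=-2t\sum_{u\to v}(\omega_u-\omega_v)^2+O(t^2).
\]
The term of order zero vanishes because indegrees equal outdegrees. The last sum is positive because the graph is connected and $\omega$ is not constant. This proves the claim.

Fix such an $\omega$, and write $\one^\perp=E\oplus E'\oplus K^\perp$. Here $E\neq0$ is spanned by the eigenvectors of $B_\omega|_K$ with negative eigenvalues, all at most $-c<0$, and $E'$ by the other eigenvectors. For small $\varepsilon>0$ let
\[
\Omega_\omega=\{r(\omega+\zeta):\ 0<r<\varepsilon,\ |\zeta|<\varepsilon\}.
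\]
Consider two orbits that stay in $\Omega_\omega$. Averaging the Hessian over the segment between them, we see that their difference $y$ satisfies
\[
\dot y=-\big(L+rB_\omega+O(\varepsilon r)\big)y,
\]
where $r=r(t)\in(0,\varepsilon)$ is the mean of their two values of $r$. Put $q=|y_E|^2-|y_{E'}|^2-|y_\perp|^2$, and let $\lambda$ be the least positive eigenvalue of $L$. For constants $C,C'$ independent of $\varepsilon$,
\[
\tfrac12\dot q\ge\lambda|y_\perp|^2+r\big(c|y_E|^2-C|y_\perp||y|-C\varepsilon|y|^2\big)
\ge r\big(c|y_E|^2-C'\varepsilon|y|^2\big).
\]
While $q\ge0$ we have $|y|^2\le2|y_E|^2$, so $\dot q\ge0$ if $\varepsilon$ is small. Thus if $y(0)\in E\setminus\{0\}$, the two orbits cannot both tend to $0$. The points whose orbits stay in $\Omega_\omega$ and tend to $0$ therefore form a Borel set that meets each translate of $E$ at most once. By Fubini's theorem this set is null.

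Finally, take any nonconstant orbit tending to $0$. By (F4), $\xi/|\xi|$ has a limit. By compactness of the unit sphere of $K$, there is a finite list of sets $\Omega_\omega$ such that every orbit with limit direction in $K$ eventually stays in one of them. These orbits lie in countably many backward images of null sets. If the limit direction is not in $K$, then $\frac d{dt}|\xi|^2=-2\langle\xi,L\xi\rangle+O(|\xi|^3)$ shows that $\xi$ decays exponentially. The orbit then lies in the strong stable manifold of $\theta^*$, which has codimension $\dim K\ge1$.\cite{Shub}
\end{proof}

\section{The complexity of determining whether a dense graph synchronizes}

Our reduction starts from a graph with exponentially many semistable squares, one for each bisection of a set. Small classes placed slightly off the corners then stabilize exactly the good bisections. Displacing vertices in order to stabilize a square is also the mechanism of O'Keeffe's examples.\cite{OKlow}

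\begin{theorem}\label{th:hard}
Fix $\mu<2/3$. Among simple graphs of strong density at least $\mu$, it is NP-hard to distinguish
\begin{enumerate}
\item[(i)] graphs with a linearly stable equilibrium other than consensus, from
\item[(ii)] graphs in which every semistable equilibrium is a consensus.
\end{enumerate}
In particular, deciding whether such a graph synchronizes is coNP-hard.
\end{theorem}
\begin{proof}
The last sentence follows from the first by (F1)--(F3).

Let $\Gamma$ be a $3$-regular graph on $\{1,\dots,m\}$. A \emph{bisection} is a vector $\sigma\in\{\pm1\}^m$ with sum zero. Let $u(\sigma)$ count the \emph{uncut} edges, those $jk$ with $\sigma_j=\sigma_k$. Given an integer $1\le u_0\le3m/2$, it is NP-complete to decide whether some bisection has $u(\sigma)\ge u_0$; this is minimum bisection in cubic graphs.\cite{Bui} We may assume that $m$ exceeds any fixed constant.

\emph{Parameters.} Choose a positive multiple $\nu$ of $m^{-6}$ such that
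\[
\nu^2=m(m-2)-\eta,\qquad m^{-4}\le\eta\le m^{-3}.
\]
Then $m-2<\nu<m-1$. Put $h_1=\sqrt{\nu^2+1}$, $h_2=\sqrt{\nu^2+4}$ and $\kappa=4(2m-\eta)/h_2^2$, so that $4/m\le\kappa\le16/m$. Choose a positive multiple $\rho$ of $m^{-8}$ such that $\beta=\rho h_1^3/h_2$ satisfies
\begin{equation}\label{tune}
u_0-\tfrac34\le\frac{\eta m}{\beta\kappa}\le u_0-\tfrac14 .
\end{equation}
This condition forces $m^{-3}/24\le\beta\le1/m$ and $\rho\le1$. The admissible real values of $\rho$ fill an interval of length at least $m^{-6}/72$, so the choice is possible. Finally let $\varepsilon=m^{-C}$, where $C$ is a large absolute integer. We write $O^*(x)$ for a quantity bounded by $m^cx$, with $c$ independent of $C$.

\emph{The graph.} Let $\mathcal A$ consist of the singletons and the edges of $\Gamma$, both regarded as subsets of $\{1,\dots,m\}$. Put $\rho_a=1$ for a singleton and $\rho_a=\rho$ for an edge. Define a graph $H$ with vertex masses as follows.
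\begin{itemize}
\item Two vertices $s,t$ have mass $\nu$.
\item The vertices $1,\dots,m$ have mass $1$, and each is joined to $s$ and $t$.
\item For each $a\in\mathcal A$ there are two \emph{satellites} $s_a,t_a$ of mass $\varepsilon\rho_a$. We join $s_a$ to $s$, join $t_a$ to $t$, and join both to every $j\notin a$.
\end{itemize}
The satellites have total mass at most $5m\varepsilon$. The weight of an edge of $H$ is the product of the masses of its ends.

Let $b=m^{C+8}$. Form $G$ by replacing each vertex of mass $x$ by a clique of order $bx$, and each edge by a complete bipartite graph. This takes polynomial time. The order of $G$ is at most $3mb$ and its minimum degree is at least $(2m-4)b$, so $\mu(G)\ge\mu$ for large $m$.

The vertices of one clique are twins, and twins have equal phase at a semistable equilibrium, an observation that goes back to Canale and Monz\'on.\cite{CM} Indeed, they share the vector $F=F_u+z_u$, and \eqref{field} gives $\bar z_uF\ge1$. By Lemma~\ref{quot} it is therefore enough to study $H$.

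\emph{The equilibrium of a bisection.} Given a bisection $\sigma$, put $\tau_a=\sum_{j\in a}\sigma_j$ and $h_a=\sqrt{\nu^2+\tau_a^2}$, and let
\begin{equation}\label{ideal}
z_s=1,\quad z_t=-1,\quad z_j=i\sigma_j,\quad
z_{s_a}=\frac{\nu-i\tau_a}{h_a},\quad z_{t_a}=\frac{-\nu-i\tau_a}{h_a}.
\end{equation}
Since $\sum_j\sigma_j=0$ and $\Gamma$ is regular,
\begin{equation}\label{bal}
\sum_a\rho_a\tau_a/h_a=0 .
\end{equation}
Each satellite points along its vector $F$, each $F_j$ is imaginary, and $F_s,F_t$ are real by \eqref{bal}. So \eqref{ideal} is an equilibrium.

The edges $sj$ and $tj$ are at right angles and contribute nothing to $Q$. Put $g_j=f_j-f_s$ and $y=f_{s_a}-f_s$. The edges at $s_a$ contribute
\[
\frac{\varepsilon\rho_a}{h_a}\Big[\nu^2y^2-\tau_a\sum_{j\notin a}\sigma_j(y-g_j)^2\Big].
\]
The coefficient of $y^2$ inside the bracket is $h_a^2>0$. Minimizing over $y$, summing over $a$ and using \eqref{bal}, we obtain $\varepsilon R(g)$, where
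\[
R(g)=\sum_a\frac{\rho_a}{h_a}\Big[\tau_a\sum_{j\in a}\sigma_jg_j^2-\frac{\tau_a^2}{h_a^2}\Big(\sum_{j\notin a}\sigma_jg_j\Big)^2\Big].
\]
The satellites $t_a$ give the same expression with $g_j=f_j-f_t$. Hence \eqref{ideal} is linearly stable if $R$ is positive definite.

Put $v_j=\sigma_jg_j$ and $\Sigma=\sum_jv_j$. Separating singletons from edges,
\begin{align*}
h_1^3R&=\nu^2|v|^2-(m-2)\Sigma^2+\beta P(v),\\
P(v)&=\sum_{jk\text{ uncut}}\Big[2v_j^2+2v_k^2-\frac4{h_2^2}(\Sigma-v_j-v_k)^2\Big].
\end{align*}
The form $P$ is a difference of two forms that lie between $0$ and $6|v|^2$, so its norm is at most $6$. Also $P(\one)=\kappa u(\sigma)$. If $v=\alpha\one+v'$ with $v'\perp\one$, then
\begin{equation}\label{R}
h_1^3R=\nu^2|v'|^2-\eta m\alpha^2+\beta P(v).
\end{equation}

\emph{Some bisection has $u(\sigma)\ge u_0$.} By \eqref{tune}, $\beta\kappa u(\sigma)-\eta m\ge\beta\kappa/4\ge\beta/m$. So \eqref{R} gives
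\[
h_1^3R\ge\frac\beta m\alpha^2-12\beta\sqrt m\,|\alpha||v'|+(\nu^2-6\beta)|v'|^2 .
\]
This is positive definite, because $\nu^2-6\beta>36m\ge36\beta m^2$. Thus (i) holds.

\emph{Every bisection has $u(\sigma)<u_0$.} Taking $v=\one$, that is $g=\sigma$, in \eqref{R} and using \eqref{tune}, we get
\begin{equation}\label{neg}
R(\sigma)\le-\frac{\beta\kappa}{4h_1^3}\le-\frac{m^{-7}}{24}\quad\text{for every bisection }\sigma .
\end{equation}
Take any semistable equilibrium of $H$, and put $Z=z_s+z_t$ and $W=\sum_jz_j$. The vectors $F_j$, $F_s/\nu$ and $F_t/\nu$ differ from $\nu Z$, $W$ and $W$, respectively, by at most $5m\varepsilon$.

Suppose that $|Z|\ge100\varepsilon$. By \eqref{field}, every $z_j$ is within $6^\circ$ of the direction of $Z$. Then $|W|\ge0.99m$, so $z_s$ and $z_t$ are within $12^\circ$ of that direction, and so are all the satellites. An equilibrium of a connected graph that lies in an open half circle is a consensus, as the equation at an extreme phase shows.

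Suppose that $|Z|<100\varepsilon$. Then $|W|\le10m\varepsilon$, since otherwise $z_s$ and $z_t$ would both be within $30^\circ$ of the direction of $W$. Rotate so that $z_s=1$. We have
\[
0\le Q(\one_j\pm\one_s)=\nu\big[\re W+\re(Z\bar z_j)\mp2\re z_j\big]+O^*(\varepsilon),
\]
so $\re z_j=O^*(\varepsilon)$. Therefore $z_j=i\sigma_j+O^*(\varepsilon)$ for some signs $\sigma_j$. Their sum is an integer of size $O^*(\varepsilon)$, so $\sigma$ is a bisection. By \eqref{field} applied to the satellites, the whole equilibrium is within $O^*(\varepsilon)$ of \eqref{ideal}.

Now take $f_s=f_t=0$ and $f_j=\sigma_j$, and give the satellites the minimizing values used to define $R$. The edges $sj$ and $tj$ contribute exactly $\nu\re(Z\bar W)=O^*(\varepsilon^2)$ to $Q(f)$. The other edges contribute $2\varepsilon R(\sigma)+O^*(\varepsilon^2)$. By \eqref{neg}, $Q(f)<0$ when $C$ is large, a contradiction. Thus (ii) holds.
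\end{proof}

\section{An exact formula for the critical connectivity}

We can now reverse the passage from weighted to unweighted graphs.

\begin{theorem}\label{th:main}
The critical connectivity satisfies
\[
\mu_c=\sup\hat\mu(w),
\]
where $w$ ranges over the finite weighted graphs with weights in $[0,1]$ that have a linearly stable equilibrium other than consensus. It also equals the supremum of $\mu(G)$ over each of the following classes of simple graphs:
\begin{enumerate}
\item[(a)] those with a linearly stable equilibrium other than consensus;
\item[(b)] those with a local minimum of the energy other than consensus;
\item[(c)] those with a semistable equilibrium that is not a square.
\end{enumerate}
\end{theorem}
\begin{proof}
Call the four suprema $\mu_w,\mu_{(a)},\mu_{(b)},\mu_{(c)}$. The twisted state of the five-cycle shows that each of them, and $\mu_c$, is at least $1/2$. So only connected graphs matter. Proposition~\ref{spin} and (F3) give
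\[
\mu_w\le\mu_{(a)}\le\mu_{(b)}\le\mu_c .
\]
By (F1), (F2) and Proposition~\ref{square}, a connected graph that does not synchronize has a semistable equilibrium that is not a square. Hence $\mu_c\le\mu_{(c)}$.

It remains to prove $\mu_{(c)}\le\mu_w$. Let $\theta$ be a semistable equilibrium of a connected graph $G$ that is not a square. Group the vertices into classes of equal phase, and let $e_{XY}$ count the edges between classes $X$ and $Y$. Summing the equilibrium equations over each class, and restricting $Q$ to functions constant on classes, we see that the weighted graph $e$ satisfies the hypotheses of Proposition~\ref{perturb}. So for each $\varepsilon>0$ there are weights $e'$, with $|e'_{XY}-e_{XY}|\le\varepsilon$, that have a linearly stable equilibrium other than consensus.

On the vertices of $G$, put weight $1$ inside each class and weight
\[
p_{XY}=\frac{e'_{XY}}{(1+\varepsilon)|X||Y|}\le1
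\]
between classes. By Lemma~\ref{quot}, this weighted graph has a linearly stable equilibrium other than consensus. As $\varepsilon\to0$, the weighted degree of a vertex of $X$ tends to
\[
|X|-1+\frac1{|X|}\sum_{Y\ne X}e_{XY}.
\]
This is at least the average degree in $G$ of the vertices of $X$, hence at least $\delta G$. Therefore $\mu_w\ge(\delta G+1)/|G|\ge\mu(G)$.
\end{proof}

\section{Consequences}

Theorem~\ref{th:main} shows that there is a single critical connectivity, whether it is defined by orbits, by local minima or by linear stability. For upper bounds, it is enough to exclude linearly stable equilibria, and no separate study of saddles is needed at any density. For lower bounds, any graph with a semistable equilibrium that is not a square will do, even if its Hessian is degenerate.

In particular, the static and the dynamical forms of O'Keeffe's conjecture $\mu_c=\mu_0$ are equivalent. If the conjecture is false, one finite weighted graph with a linearly stable equilibrium refutes it. For each order, the existence of such a graph is a statement about real polynomial inequalities with algebraic coefficients, so an exhaustive search would find one.

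The value of $\mu_c$ within $[\mu_0,0.717]$ remains open. So does the complexity of synchronization at strong densities from $2/3$ to $\mu_c$: Theorem~\ref{th:hard} covers all smaller densities, and above $\mu_c$ every graph synchronizes.

\end{document}
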